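\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\half}{\tfrac12}
\newcommand{\off}{^{\rm off}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[Maximal transcendentality in ABJM theory]{Maximal transcendentality of twist one anomalous dimensions in ABJM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The anomalous dimensions of planar ABJM theory are encoded in a Riemann-Hilbert problem known as the quantum spectral curve. For twist one operators we prove that this problem has a unique perturbative solution for every spin $S$, and that the $2\ell$-loop anomalous dimension is a fixed rational combination of products of Euler sums and harmonic sums in $2S$ of total weight $2\ell-1$. This gives maximal transcendentality to all loop orders, wrapping corrections included.
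\end{abstract}

\maketitle

\section{Introduction}

To describe the spectrum of the planar superconformal Chern-Simons theory of Aharony, Bergman, Jafferis and Maldacena \cite{ABJM}, Cavagli\`a, Fioravanti, Gromov and Tateo \cite{CFGT} introduced a nonlinear Riemann-Hilbert problem, the {\em quantum spectral curve}, depending on a coupling constant $h$. The simplest family of operators it describes consists of the twist one operators ${\rm tr}[D_+^S(Y^1Y_4^\dagger)]$, one for each spin $S\geq1$. They have dimension $\Delta=1+S+\gamma$ where
\[\gamma=\sum_{\ell\geq1}\gamma_\ell(S)h^{2\ell}\]
and $\gamma_\ell$ is the $2\ell$-loop anomalous dimension.

For a given integer $S$ the numbers $\gamma_\ell(S)$ can be calculated by the algorithm of Anselmetti, Bombardelli, Cavagli\`a and Tateo \cite{ABCT}. Their dependence on $S$ is harder to see. It is expected to follow the {\em maximal transcendentality principle} of Kotikov and Lipatov \cite{KL}, which predicts that $\gamma_\ell$ is built from nested harmonic sums of weight exactly $2\ell-1$. In $\mathcal N=4$ Yang-Mills theory, where it originated, the principle has been derived from Baxter equations at low orders \cite{BBKZ,KRZ} and is used as an ansatz at higher orders \cite{MVV}. Beccaria and Macorini \cite{BM} applied it to the asymptotic Bethe ansatz of ABJM theory. From four loops on there are also wrapping corrections, for which ordinary harmonic sums do not suffice. Lee and Onishchenko \cite{LO1} found a larger family of sums in which the complete four-loop answer has weight three, and in \cite{LO2} they reached six loops. Their algorithm applies at any order, but it produces sums with denominators $j$, $S+1-j$ and $2S+1-j$, and the reduction of these to harmonic sums was left open. In this paper we prove the principle for all $\ell$, in terms of the sums of Lee and Onishchenko.

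For indices $a_p\in\{m,-m,im\mid m=1,2,\dots\}$ put
\[H_{a_1,\dots,a_r}(n)=\sum_{n\geq j_1>\dots>j_r\geq1}\ \prod_{p=1}^r\frac{{\rm Re}\left[(a_p/|a_p|)^{j_p}\right]}{j_p^{|a_p|}}.\]
Its {\em weight} is $|{\bf a}|=\sum|a_p|$, and the sum with no indices is $1$. (Weak inequalities are used in \cite{LO1}, which gives the same span in each weight.) An {\em Euler sum} is a convergent value $H_{\bf a}(\infty)$ with real indices. Let $\hh_w$ be the $\bq$-span of the functions
\[S\mapsto\zeta\cdot H_{\bf a}(2S),\qquad \zeta\text{ an Euler sum of weight }w-|{\bf a}|.\]
It is finite dimensional, $\hh_0=\bq$, $\hh_w=0$ for $w<0$, and $\hh_w\hh_{w'}\subset\hh_{w+w'}$.

\begin{theorem}\label{th:main}
For every $\ell\geq1$ the function $\gamma_\ell(S)$ lies in $\hh_{2\ell-1}$.
\end{theorem}

For example $\gamma_1=4(H_1+H_{-1}-2H_i)(2S)$. The same expression serves for even and odd $S$, and no rational functions of $S$ are needed as coefficients. The following consequence is immediate.

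\begin{cor}
For each $\ell$ we have $\gamma_\ell(S)=O(\log^{2\ell-1}S)$ as $S\to\infty$. There is an integer $d_\ell>0$ such that $d_\ell\,{\rm lcm}(1,\dots,2S)^{2\ell-1}\gamma_\ell(S)$ is, for all $S$, an integer combination of Euler sums of weight less than $2\ell$.
\end{cor}

We take the quantum spectral curve as the definition of $\gamma$, and all series in $h$ are formal. The precise meaning of a {\em perturbative solution} is given in Section~\ref{sec:qsc}. The next theorem shows that $\gamma$ is well-defined.

\begin{theorem}\label{th:exist}
For every $S\geq1$ the quantum spectral curve has a perturbative twist one solution of spin $S$. It is unique up to constant symmetries, which do not change $\gamma$.
\end{theorem}

Both theorems come from a statement about linear difference equations, for which we need some notation. Put
\[\cl=\bc((v))[[h^2]],\quad \cp=\bc[v,v^{-1}][[h^2]],\quad\sigma=(-1)^S,\quad J=\diag(1,-1).\]
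Write $[f]_-$ for the part of $f$ containing negative powers of $v$, and call $f$ {\em regular} if $[f]_-=0$. For $f\in\cp$, $f=O(v^m)$ means that no higher power of $v$ occurs. The {\em order $\ell$} term of a series is its coefficient of $h^{2\ell}$. A series in $h^2$ is {\em tempered} if its coefficients are meromorphic functions of $s$ with poles only in $\half+\bz$, which grow at most polynomially as $|{\rm Im}\,s|\to\infty$ in each vertical strip. For a matrix $A$ over $\cp$, $A_0$ is its coefficient of $v^0$ and $A_0\off$ is the off-diagonal part of $A_0$.

An element of $\cl$ depending on $S$ is {\em pure of degree $d$} if its coefficient of $h^{2\ell}v^m$ lies in $\hh_{2\ell+m-d}$ for all $\ell$ and $m$. Degrees add under multiplication, and Theorem~\ref{th:main} says that $\gamma$ is pure of degree $1$.

\begin{theorem}\label{th:baxter}
Let $A=vJ+O(1)$ and $V=O(v^{-1})$ be $2\times2$ matrices over $\cp$ and let $f=O(v^{-1})$ be a vector, with $A\equiv vJ$, $V\equiv0$ and $f\equiv0$ modulo $h^2$. There is a unique pair, consisting of $\delta\in h^2\bc[[h^2]]$ and a tempered vector $q(s)=\sigma q(-s)$, such that
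\begin{multline}\label{eq:baxter}
A(\half+s)q(s+1)+A(\half-s)q(s-1)\\
=\left(2S+1+\delta-2JA_0\off+\sigma V(\half+s)+\sigma V(\half-s)\right)q(s)
\end{multline}
and such that $y(v)=q(\half+v)$ has $[y]_-=f$ and the coefficient of $v^0$ in $y_1$ is $1$. Modulo $h^2$, $q=(Q_S,0)$ where $Q_S(s)={}_2F_1(-S,\half-s;1;2)$.

Through order $\ell$, $\delta$ and $y$ depend only on $A,V,f$ through order $\ell$. If $A_{ij}$ and $V_{ij}$ are pure of degree $1+i-j$ and $f_i$ is pure of degree $i-1$ through order $\ell$, then $\delta$ and $y_i$ are pure of degrees $1$ and $i-1$ through order $\ell$.
\end{theorem}

Rather than solve (\ref{eq:baxter}) at spin $S$, we lower the spin to zero in $2S$ steps, changing the coefficients of the equation as we go. The $j$th step is a homogeneous function of $1/j$, so the composition of the steps produces harmonic sums of the right weight. The steps are Schlesinger transformations of difference equations, of the kind studied by Borodin \cite{Bor}, and at $h=0$ they reduce to the contiguity relations for $Q_S$ used in \cite{LO2}. The iteration between a difference equation and conditions at the branch points, and the use of multiple Hurwitz sums and periodic functions, go back to Marboe and Volin \cite{MV} and to \cite{ABCT}.

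Section~\ref{sec:qsc} defines the quantum spectral curve and reduces it to (\ref{eq:baxter}). Theorems~\ref{th:main} and \ref{th:exist} are deduced in Section~\ref{sec:proofs} from the results of Section~\ref{sec:lower}, where Theorem~\ref{th:baxter} is proven. In Section~\ref{sec:ex} we recover known low order values.

\section{The quantum spectral curve}\label{sec:qsc}

We follow \cite[Sections 2 and 3.1]{ABCT}. The unknowns are functions ${\bf P}_0,\dots,{\bf P}_4$ of a variable $u$, arranged in an antisymmetric $4\times4$ matrix ${\bf P}$, and a vector $\nu(u)$. They have square root branch points at $u=\pm2h$, and their continuations around these points satisfy
\[\tilde\nu=-{\bf P}\chi\nu=\sigma\nu(u+i),\qquad\tilde{\bf P}-{\bf P}=\nu\tilde\nu^T-\tilde\nu\nu^T.\]
Here $\chi=E_{41}-E_{14}+E_{23}-E_{32}$, where $E_{ab}$ are the elementary matrices. On expanding in $h$ the cuts become poles. What remains of the branching is that $\nu+\tilde\nu$, $(\nu-\tilde\nu)/\sqrt{u^2-4h^2}$ and ${\bf P}+\tilde{\bf P}$ have no pole at $u=0$. The last condition expresses the usual expansion of ${\bf P}$ in the Zhukovsky variable.

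To remove factors of $i$, put $u=iv$, $p_a=\sigma{\bf P}_a$ and $\nu=\sqrt{2\rho}\,Z(v-\half)$ for a constant $\rho$. Write
\[X(v)=Z(v-\half),\quad Y(v)=Z(v+\half),\quad r=\sqrt{v^2+4h^2}=v+2h^2/v+\cdots,\]
\[\ca=-\sigma{\bf P}\chi=\begin{pmatrix}M&p_1I\\p_4I&-M\end{pmatrix},\qquad M=\begin{pmatrix}p_0&-p_2\\p_3&-p_0\end{pmatrix},\]
and $D=\diag(1,1,-1,-1)$, $\Lambda=\diag(1,-1,-1,1)$. Put
\[k=\Delta+S=2S+1+\gamma,\qquad e=\Delta-S+1=2+\gamma.\]

A {\em perturbative twist one solution of spin $S$} consists of $p_0,\dots,p_4\in\cp$, a tempered vector $Z$, and constants $\gamma,\rho$ such that $\gamma/h^2$ and $h^2\rho$ are units of $\bc[[h^2]]$, satisfying the following conditions.
\begin{itemize}
\item[(Q1)] $Y=\ca X$ and $p_0^2+p_1p_4-p_2p_3=1$.
\item[(Q2)] $X+\sigma Y$ and $(X-\sigma Y)/r$ are regular.
\item[(Q3)] $\ca-\rho(XY^T-YX^T)\chi$ is regular.
\item[(Q4)] $p_0,p_2,p_3$ are even, $p_1,p_4$ are odd, and $X(-v)=\sigma DY(v)$.
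\item[(Q5)] The highest terms of $p_0,\dots,p_4$ are $a_0,\ a_1v^{-1},\ a_2v^{-2},\ a_3v^2,\ a_4v$, where $a_1$ and $a_2/h^2$ are units and
\[a_0=\frac{ke}{2},\quad a_1a_4=-\frac{(k^2-1)(e^2-1)}{3},\quad a_2a_3=-\frac{(k^2-4)(e^2-4)}{12}.\]
Modulo $h^2$, $p_1=a_1/v$, $p_2=0$ and $p_0,p_3,p_4$ are polynomials.
\end{itemize}
The quadratic relation in (Q1) says that $\ca^2=1$, and we also have $\ca^T\chi=\chi\ca$. It forces the value of $a_0$ up to sign, and the sign is the one for which $Z_1$ begins with the Baxter polynomial $Q_S$. Condition (Q4) is invariance under $u\mapsto-u$, which we impose because there is one state of each spin. Of the power-like asymptotics of $\nu$ we keep only polynomial growth.

The {\em constant symmetries} are generated by
\[(Z,\ca,\rho)\mapsto(gZ,g\ca g^{-1},\rho/c),\qquad g^T\chi g=c\chi,\]
where $g\in GL_4(\bc[[h^2]])$ is diagonal or has the form $1+\lambda(E_{21}+E_{43})$. We use the diagonal ones to arrange
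\[a_1=1+\gamma,\qquad a_2=\gamma,\]
after which only the scalars remain among them. It will be convenient to allow $k=2S+1+\delta$ for an arbitrary $\delta\in h^2\bc[[h^2]]$, while keeping $e=2+\gamma$. We then speak of a {\em weak solution}.

\subsection{Reduction to a Baxter equation}
Condition (Q5) contains expressions such as $1+\gamma$ which are not pure. A polynomial change of frame removes all of them. Put
\[N_1=E_{23},\quad N_2=E_{31}-E_{42},\quad N_3=E_{21}+E_{43},\quad N_4=E_{41},\quad c=(2k^2+1)/3,\]
\[g(v)=\big(1+(cv^3+\mu v)N_4\big)\big(1+(\lambda-\half kv^2)N_3\big)\big(1+kvN_2\big)\big(1-vN_1\big).\]
Since $g^T\chi g=\chi$ and $g(-v)=Dg(v)D$, replacing $(\ca,X,Y)$ by $(g\ca g^{-1},gX,gY)$ preserves (Q1)--(Q4).

\begin{lemma}\label{le:normal}
There is a unique $\mu$, independent of $\lambda$, for which the entries of $g\ca g^{-1}$ satisfy
\begin{equation}\label{eq:normal}
\begin{gathered}
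p_0=O(v^{-2}),\qquad p_1=v^{-1}+O(v^{-3}),\qquad p_2=\gamma v^{-2}+O(v^{-4}),\\
p_3=\gamma/4+O(v^{-2}),\qquad p_4=v+O(v^{-1}),\\
(p_0,\dots,p_4)\equiv(0,v^{-1},0,0,v)\bmod h^2.
\end{gathered}
\end{equation}
Conversely, for any $\lambda$ and $\mu$, (\ref{eq:normal}) for $g\ca g^{-1}$ implies {\rm(Q5)} for $\ca$.
\end{lemma}
\begin{proof}
Conjugation by $1+tN_i$ changes two of the $p_a$:
\[\begin{array}{lll}
N_1:&p_1\mapsto p_1+tp_2,&p_3\mapsto p_3+tp_4,\\
N_2:&p_0\mapsto p_0-tp_1,&p_4\mapsto p_4+2tp_0-t^2p_1,\\
N_3:&p_0\mapsto p_0+tp_2,&p_3\mapsto p_3+2tp_0+t^2p_2,\\
N_4:&p_3\mapsto p_3-tp_1,&p_4\mapsto p_4-tp_2.
\end{array}\]
Each factor of $g$ preserves the degree bounds and the conditions modulo $h^2$ in (Q5). Applied in turn, the four factors change the leading coefficients to
\[(a_1,a_3)=(1,c+\tfrac14k^2\gamma),\quad(a_0,a_4)=(\half k\gamma,1+c\gamma),\quad(a_0,a_3)=(0,c),\]
and finally $(a_3,a_4)=(0,1)$. By parity this gives (\ref{eq:normal}) except for the constant term of $p_3$. That term is $-\mu$ plus a quantity independent of $\mu$. It is independent of $\lambda$, because $N_3$ commutes with $N_4$ and the final $p_0$ and $p_2$ are $O(v^{-2})$. Each step can be reversed.
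\end{proof}

In the new frame define the vectors
\begin{equation}\label{eq:xy}
\begin{aligned}
x&=(X_1,\ X_2+\half X_3),&\qquad\Phi&=(X_3,\ \half v^2X_1-X_4),\\
y&=(Y_1,\ Y_2-\half Y_3),&\Psi&=(-Y_3,\ \half v^2Y_1+Y_4).
\end{aligned}
\end{equation}
Substituting into $Y=\ca X$ and $X=\ca Y$ gives
\begin{equation}\label{eq:ab}
y=\alpha(v)x+\beta(v)\Phi,\qquad x=\alpha(-v)y+\beta(-v)\Psi,
\end{equation}
\[\alpha=\begin{pmatrix}p_0&-p_2\\p_3-\half p_4+\half v^2(p_1-\half p_2)&-p_0\end{pmatrix},\qquad
\beta=\begin{pmatrix}p_1+\half p_2&0\\p_0&-p_1+\half p_2\end{pmatrix}.\]
By (\ref{eq:normal}), $\alpha=O(v^{-1})$ and $\beta=J/v+O(v^{-2})$, and modulo $h^2$ they are $0$ and $J/v$. In particular $\beta$ is invertible over $\cp$, so (\ref{eq:ab}) determines $Y$ from $X$ and is equivalent to $Y=\ca X$.

Define a {\em local solution} to consist of $p_a\in\cp$, $X,Y\in\cl^4$, $\gamma\in h^2\bc[[h^2]]$ and $\rho$ with $h^2\rho$ a unit, satisfying (\ref{eq:normal}) and (Q1)--(Q4) with $\sigma=1$. This notion does not involve $S$. A local solution has $x(v)=y(-v)$, and it defines
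\begin{equation}\label{eq:AV}
A=\beta^{-1},\qquad V=[\beta^{-1}\alpha]_-,\qquad f=[y]_-
\end{equation}
which have the form required in Theorem~\ref{th:baxter}.

\begin{lemma}\label{le:reduce}
Weak solutions, up to the symmetries $1+\lambda N_3$, correspond bijectively to the following data: a local solution with $\gamma/h^2$ a unit, a constant $\delta$, and a tempered solution $q(s)=\sigma q(-s)$ of (\ref{eq:baxter}), with coefficients (\ref{eq:AV}), such that $q(\half+v)=y(v)$.
\end{lemma}
\begin{proof}
The components of $g(v)Z$ are
\begin{gather*}
Z_1,\qquad Z_2-vZ_3+(\lambda-\half kv^2)Z_1,\qquad Z_3+kvZ_1,\\
Z_4-kvZ_2+(\lambda+\half kv^2)Z_3+\left(\tfrac16(k^2+2)v^3+(\mu+k\lambda)v\right)Z_1.
\end{gather*}
In the new frame $X(s+\half)=g(s+\half)Z(s)$ and $Y(s-\half)=g(s-\half)Z(s)$. Hence both $x(s+\half)$ and $y(s-\half)$ equal
\[\left(Z_1,\ Z_2-sZ_3+(\lambda+\tfrac18k-\half ks^2)Z_1\right),\]
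and adding $\Phi(s+\half)$ to $\Psi(s-\half)$ we find
\begin{equation}\label{eq:chain}
x(v+1)=y(v),\qquad\Phi(v+1)+\Psi(v)=(k-\kappa E_{21})y(v),
\end{equation}
where $\kappa=\frac16(k^2-1)+2k\lambda+\mu$. These four equations determine $X(v+1)$ from $Y(v)$, so they are equivalent to $X$ and $Y$ coming from a single function $Z$.

For even $S$, $(\ca,X,Y)$ is a local solution. For odd $S$, $(-\Lambda\ca\Lambda,-\Lambda X,\Lambda Y)$ is a local solution. This substitution changes the sign of $p_0$, fixes the other $p_a$, and replaces $(x,y,\alpha,\beta)$ by $(-Jx,Jy,-J\alpha J,J\beta J)$. From now on let $y,\alpha,\beta$ refer to the local solution, and put $q(s)=y(s-\half)$. Eliminating $\Phi$ and $\Psi$ between (\ref{eq:ab}) and (\ref{eq:chain}) gives, in both cases,
\[\sum_\pm A(\half\pm s)q(s\pm1)=\Big(k-\sigma\kappa E_{21}+\sigma\sum_\pm(\beta^{-1}\alpha)(\half\pm s)\Big)q(s).\]
Both $(\beta^{-1}\alpha)_0$ and $A_0\off$ are multiples of $E_{21}$, so there is exactly one $\kappa$ for which this is (\ref{eq:baxter}). Since $k$ is a unit, this fixes $\lambda$.

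Conversely, the data determine $\kappa$. Choose $\lambda$ and $\mu$ giving this $\kappa$. Then (\ref{eq:xy}) and (\ref{eq:ab}) express $X$ and $Y$ through $q$, and reversing the steps above produces a weak solution. Any other choice has the form $(\lambda+t,\mu-2kt)$, and this replaces $g$ by $g(1+tN_3)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We first find all local solutions. The point is that their polar parts are determined one order in advance.

\begin{prop}\label{pr:local}
Let $y_+\in\bc[[v,h^2]]^2$ be congruent modulo $h^2$ to a vector $(Q(v),0)$ with $Q(0)=1$. There is a unique local solution with $y-[y]_-=y_+$. Through order $\ell$, its quantities $A,V,f,\gamma$ depend only on $y_+$ through order $\ell-1$. If the components of $y_+$ are pure of degrees $0,1$ through order $\ell-1$, then $A,V,f,\gamma$ are pure through order $\ell$, with the degrees of Theorem~\ref{th:baxter} and with $\gamma$ of degree $1$.
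\end{prop}
\begin{proof}
Let $\co=\bc[[v,h^2]]\oplus r\,\bc[[v,h^2]]\subset\cl$. The sum is direct because $v^2+4h^2$ is irreducible in $\bc[[v,h^2]]$. Denote by a tilde the involution $r\mapsto-r$ of $\co[h^{-2}]$, and put
\[z=\half(r-v)=h^2/v+\cdots,\qquad z+\tilde z=-v,\qquad z\tilde z=-h^2.\]
The quotient $(z^j-\tilde z^j)/r$ is a homogeneous polynomial in $v$ and $h$, equal to $(-v)^{j-1}$ modulo $h^2$, and $z^j+\tilde z^j$ is regular. So each $F\in\co$ with $\tilde F=-F$ has a unique expansion
\begin{equation}\label{eq:zexp}
F=\sum_{j\geq1}c_j(z^j-\tilde z^j),\quad c_j\in\bc[[h^2]],\qquad\text{and}\qquad[F]_-=2\sum_{j\geq1}c_jz^j.
\end{equation}
If $F$ is odd in $v$ then only odd $j$ occur.

Condition (Q2) says that $X\in\co^4$ and $Y=\tilde X$. Put $[ab]=X_a\tilde X_b-X_b\tilde X_a$. Condition (Q3) says that $p_a\in\co[h^{-2}]$, and that the jumps $p_a-\tilde p_a$ for $a=1,2,0,3,4$ are $2\rho$ times
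\[[12],\qquad[13],\qquad[14]=[23],\qquad[24],\qquad[34].\]
Write $X=(\phi,\psi)$ with $\phi,\psi\in\co^2$. Given the quadratic relation, (Q1) is equivalent to
\begin{equation}\label{eq:psi}
p_1\psi=\tilde\phi-M\phi,\qquad p_1\tilde\psi=\phi-M\tilde\phi.
\end{equation}

{\em A local solution is determined by $\phi$.} Let $c_j$ be the coefficients (\ref{eq:zexp}) of $[12]$. Then $p_1=2\rho\sum c_jz^j$, and the residue of $p_1$ gives $2h^2\rho c_1=1$. Thus $c_1$ is a unit and
\begin{equation}\label{eq:p1}
p_1=\frac{zR}{h^2},\qquad R=1+\sum_{j\geq3}\frac{c_j}{c_1}z^{j-1},\qquad
\varrho:=\frac{\rho}{p_1\tilde p_1}=\frac{-1}{2c_1R\tilde R}.
\end{equation}
Here $R$ is a unit of $\co$, so $\varrho$ and $1/p_1=-\tilde z/R$ lie in $\co$. From (\ref{eq:psi}),
\begin{gather*}
p_1[13]-p_2[12]=\phi_1^2-\tilde\phi_1^2,\qquad p_1[24]-p_3[12]=\phi_2^2-\tilde\phi_2^2,\\
p_1[14]-p_0[12]=p_1[23]-p_0[12]=\phi_1\phi_2-\tilde\phi_1\tilde\phi_2.
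\end{gather*}
The jump of $p_a/p_1$ is $\big(p_1(p_a-\tilde p_a)-p_a(p_1-\tilde p_1)\big)/p_1\tilde p_1$, and its regular part is prescribed by (\ref{eq:normal}). So the jump conditions for $p_2,p_0,p_3$ are equivalent to
\begin{equation}\label{eq:ratios}
\begin{gathered}
\frac{p_2}{p_1}=\big[\varrho(\phi_1^2-\tilde\phi_1^2)\big]_-,\qquad
\frac{p_0}{p_1}=\big[\varrho(\phi_1\phi_2-\tilde\phi_1\tilde\phi_2)\big]_-,\\
\frac{p_3}{p_1}=\frac{\gamma v}{4}+\big[\varrho(\phi_2^2-\tilde\phi_2^2)\big]_-,
\end{gathered}
\end{equation}
where $\gamma$ is the residue of $p_2/p_1$. The quadratic relation now gives $p_4$, and (\ref{eq:psi}) gives $\psi$.

{\em Every $\phi\in\co^2$ with $\tilde\phi(v)=\phi(-v)$ and $c_1$ a unit occurs.} Define $\rho,p_a,\gamma$ by the formulae above, and define $\psi\in\co^2$ by the first equation of (\ref{eq:psi}). Then (\ref{eq:normal}) holds and the $p_a$ have the right parities. By (\ref{eq:ratios}),
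\[\Big(\frac{M}{p_1}-\frac{\tilde M}{\tilde p_1}\Big)\tilde\phi=-2\varrho\,[12]\,\phi=\Big(\frac1{p_1}-\frac1{\tilde p_1}\Big)\phi,\]
which gives the second equation of (\ref{eq:psi}). Hence (Q1), (Q2) and (Q4) hold, as do the jump conditions for $p_0,\dots,p_3$. Put $N=(X\tilde X^T-\tilde XX^T)\chi$. Since $[14]=[23]$, the matrix $N$ has the same shape as $\ca$ and $N^2=0$. Since $\ca$ exchanges $X$ and $\tilde X$, it anticommutes with $N$. Therefore $\ca-2\rho N$ squares to $1$. It has the same entries $p_0,\dots,p_3$ as $\tilde\ca$, so it has the same $p_4$. This proves (Q3).

{\em Dependence on $y_+$.} The condition on $\phi$ means that $\tilde\phi=\phi'+r\phi''$ with $\phi',\phi''$ regular and even. Suppose that these are known through order $\ell-1$. Then so are the $c_j$ and $\varrho$. As $z\equiv0$ modulo $h^2$, equations (\ref{eq:zexp}), (\ref{eq:p1}) and (\ref{eq:ratios}) give the $p_a$ and $\gamma$ through order $\ell$. Likewise $X$ is known through order $\ell-1$, so $[Y]_-=\half[\tilde X-X]_-$ is known through order $\ell$. Thus $A,V,f$ are known through order $\ell$.

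The order $\ell$ terms of $\phi'$ and $\phi''$ contribute $\phi'+v\phi''$, an arbitrary power series, to the order $\ell$ term of $\tilde\phi$. At this order, $y_1=\tilde\phi_1$ and $y_2=\tilde\phi_2-\half v\phi_1+\text{known terms}$. So they are uniquely determined by $y_+$. At order zero this gives $\tilde\phi=(Q(v),\half vQ(-v))$ and
\begin{equation}\label{eq:lead}
[12]\equiv\half v\big(Q(v)^2+Q(-v)^2\big),\qquad c_1\equiv1\pmod{h^2},
\end{equation}
so that $c_1$ is indeed a unit.

Finally, all of these formulae have rational coefficients, and they are homogeneous for the following degrees.
\[\begin{array}{||c|c|c|c||}\hline
-1&0&1&2\\\hline
p_1,\ p_2&X_1,\ p_0,\ c_1,\ R,\ \varrho&v,\ h,\ z,\ \gamma,\ X_2,\ X_3,\ p_3,\ p_4&X_4\\\hline
\end{array}\]
Up to monomials with rational coefficients, we divide only by series with leading term $1$. Hence purity is preserved at each step.
\end{proof}

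\begin{proof}[Proof of Theorem~\ref{th:exist}]
Given $y_+$ as in Proposition~\ref{pr:local}, form $A,V,f$, apply Theorem~\ref{th:baxter}, and let $\Theta(y_+)$ be the regular part of $q(\half+v)$. It is congruent to $(Q_S(\half+v),0)$ modulo $h^2$, so $\Theta$ can be iterated. Through order $\ell$, $\Theta(y_+)$ depends only on $y_+$ through order $\ell-1$. Hence $\Theta$ has exactly one fixed point.

At the fixed point $q(\half+v)=y(v)$, since both polar parts are $f$. From the generating function $\sum Q_S(s)w^S=(1+w)^{s-1/2}(1-w)^{-s-1/2}$ we have
\[Q_S(\half+v)=1+Bv+\cdots,\qquad B=\sum_{j=1}^S\frac{1-(-1)^j}{j}>0.\]
So $\varrho(\phi_1^2-\tilde\phi_1^2)\equiv2Bv+\cdots$ modulo $h^2$, and (\ref{eq:ratios}) gives
\begin{equation}\label{eq:two}
\gamma=4Bh^2+O(h^4).
\end{equation}
Thus $\gamma/h^2$ is a unit and Lemma~\ref{le:reduce} provides a weak solution. By Proposition~\ref{pr:spin} below it has $\delta=\gamma$, so it is a solution.

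Conversely, take any weak solution and its data from Lemma~\ref{le:reduce}. Modulo $h^2$, $q$ solves (\ref{eq:baxter}) with $(A,V,f)=(vJ,0,0)$, and it is non-zero because $c_1$ is a unit. The uniqueness in Theorem~\ref{th:baxter} shows that it is a multiple of $(Q_S,0)$. We can therefore rescale $Z$ so that the coefficient of $v^0$ in $y_1$ is $1$. Then the regular part of $y$ is a fixed point of $\Theta$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider the fixed point $y_+$ as a function of $S$, and suppose that it is pure through order $\ell-1$. For $\ell=0$ this is no condition. By Proposition~\ref{pr:local}, $A,V,f$ and $\gamma$ are pure through order $\ell$. By Theorem~\ref{th:baxter}, so is $\Theta(y_+)=y_+$. By induction $\gamma$ is pure of degree $1$, that is, $\gamma_\ell\in\hh_{2\ell-1}$ for all $\ell$.
\end{proof}

\section{Lowering the spin}\label{sec:lower}

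Let $A=vJ+O(1)$ and $T=O(1)$ be $2\times2$ matrices over $\cp$, congruent to $vJ$ and $0$ modulo $h^2$. The {\em equation of spin $n$} is
\[\sum_\pm A(\half\pm s)q(s\pm1)=\big(2n+1+T(\half+s)+T(\half-s)\big)q(s).\]
In this section we write $x(v)=q(v-\half)$ and $y(v)=q(v+\half)$, and a bar denotes the substitution $v\mapsto-v$. In terms of
\[\xi=Ay-(v+T)x,\qquad\eta=\bar Ax+(v-\bar T)y,\]
the equation reads
\begin{equation}\label{eq:flux}
\xi(s+\half)+\eta(s-\half)=2n\,q(s).
\end{equation}
It is equivalent to a first order system for
\[W=(q,w),\qquad w(s)=\half\big(\xi(s+\half)-\eta(s-\half)\big).\]
The {\em reflection} $v\mapsto-v$, $x\leftrightarrow y$ exchanges $\xi$ and $\eta$.

Let $t$ be the diagonal part of $T_0$. We say that $(A,T)$ has {\em type $\pm$} if $T_0\off=\mp JA_0\off$. A {\em state} consists of such a pair together with arbitrary vectors $x,y\in\cl^2$. States of either type have coordinates $(A,[T]_-,t,x,y)$, in which we define the involution
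\[\iota(A,[T]_-,t,x,y)=(A,-[T]_-,t,-x,y).\]
We give $A_{ij}$ and $T_{ij}$ degree $1+i-j$, $x_i$ and $y_i$ degree $i-1$, and $v$ degree $1$.

For a state of type $+$, write $(y,\eta)=\cb\,(x,\xi)$. The blocks of $\cb$ are
\[\begin{aligned}
\cb_{11}&=A^{-1}(v+T),&\cb_{12}&=A^{-1},\\
\cb_{21}&=\bar A+(v-\bar T)A^{-1}(v+T),&\qquad\cb_{22}&=(v-\bar T)A^{-1}.
\end{aligned}\]
The linear term of $\cb_{21}$ cancels and its constant term is $2(A_0+JT_0)\off=0$. Hence $\cb=\diag(J,J)+O(v^{-1})$. Reflection gives $\bar\cb\cb=1$, so the coefficient of $v^{-1}$ in $\cb$ commutes with $\diag(J,J)$ and its four blocks are diagonal. If $d$ is the diagonal part of $A_0$, then
\begin{equation}\label{eq:B}
\cb=\begin{pmatrix}J&0\\0&J\end{pmatrix}+\frac1v\begin{pmatrix}Jt-d&J\\C&-Jt-d\end{pmatrix}+O(v^{-2})
\end{equation}
for a diagonal matrix $C$.

\subsection{The steps}
We define a map $F_j:(A,T,x,y)\mapsto(A',T',x',y')$ for each $j\geq1$.

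\medskip\noindent\fbox{$j=2n$}\quad For a state of type $+$, put
\[x'=-x+\xi/n,\qquad y'=y-\eta/n.\]
Then $y'=\alpha'x'+\beta'\xi$, where
\[\alpha'=-\cb_{11}+\frac{\cb_{21}}{n},\qquad\beta'=\cb_{12}+\frac{\cb_{11}-\cb_{22}}{n}-\frac{\cb_{21}}{n^2}.\]
By (\ref{eq:B}), $\beta'=JL/v+O(v^{-2})$ for the diagonal matrix $L=1+2t/n-JC/n^2$, and $\beta'\equiv J/v$ modulo $h^2$. Define
\[A'=L\beta'^{-1},\qquad T'=A'\alpha'+v+n(L-1).\]

\medskip\noindent\fbox{$j$ odd}\quad For a state of type $-$ and a constant off-diagonal matrix $\Gamma\equiv0$ modulo $h^2$, put $G_\pm=1\pm\Gamma/j$ and
\[A'=G_-^{-1}AG_+,\quad T'=G_-^{-1}(TG_++\Gamma),\quad x'=G_+^{-1}x,\quad y'=G_+^{-1}y.\]
Since $JG_+=G_-J$, we have $A'=vJ+O(1)$. The condition that the new state has type $+$ takes the form
\[\Gamma=-(T_0+JA_0)\off+j^{-1}(\text{terms at least quadratic in }\Gamma,A_0,T_0).\]
It has a unique solution, found order by order in $h^2$, and we take this for $\Gamma$.

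\begin{lemma}\label{le:steps}
\begin{enumerate}
\item[(i)] Each $F_j$ reverses the type and preserves $(T_0+A_0)_{11}$.
\item[(ii)] $F_{2n}$ takes the equation of spin $n$ to that of spin $n-1$, and for odd $j$, $F_j$ keeps the spin. The map on solutions has the form $W'=U_j(s)W$, where $U_j$ and $U_j^{-1}$ are polynomial in $s$ at each order. In particular it is a bijection on tempered solutions.
\item[(iii)] For each parity of $j$, $F_j$ is given by fixed formulae with rational coefficients. They are polynomial in $1/j$ at each order, and homogeneous when $j$ has degree $1$. At $1/j=0$ the even step is $\iota$ and the odd step is the identity. The odd steps commute with $\iota$.
\item[(iv)] A pair $(A,T)=(vJ,t)$ with $t$ scalar is fixed by every $F_j$, and it has $\cb_{21}=-t^2J/v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j=2n$. From (\ref{eq:B}) we get $A'=vJ+O(1)$, $T'=O(1)$ and
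\[T_0'+A_0'J=J(d-Jt+C/n)+n(L-1)=t+Jd.\]
The off-diagonal part and the $(1,1)$ entry of this equation give (i). If $q$ is a solution, then by (\ref{eq:flux}), $x'$ and $y'$ are the shifts of $q'=w/n$. Reflection sends $(x',y')$ to $(-y',-x')$, so the definition of $A'$ and $T'$ gives
\[\xi'=L\xi-\big(2v+n(L-1)\big)x',\qquad\eta'=-L\eta+\big(2v-n(L-1)\big)y'.\]
Hence $\xi'(s+\half)+\eta'(s-\half)=2(n-1)q'(s)$ and $w'=nLq-2sq'$. The map $(q,w)\mapsto(q',w')$ and its inverse are polynomial. It intertwines the two first order systems, which proves (ii). In (iii), note that $n(L-1)=2t-JC/n$. At $1/n=0$ we get $A'=A$ and $T'=2t-T$, which is $\iota$. For $(A,T)=(vJ,t)$ one finds $C=-t^2J$, $L=(1+t/n)^2$, $\beta'=JL/v$ and $T'=t$.

Let $j$ be odd. Then $j+2T'=G_-^{-1}(j+2T)G_+$, so $q'=G_+^{-1}q$ solves the new equation, and $w'+sq'=G_-^{-1}(w+sq)$. The matrix $J(T_0+A_0+j/2)$ is conjugated by $G_+$. For either type it is triangular, and its $(1,1)$ entry is the eigenvalue congruent to $j/2$. This proves (i) and (ii). The matrix $\Gamma$ depends only on $A_0$ and $t$, and it vanishes when $A_0\off=0$. This gives (iii) and (iv).
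\end{proof}

Put $F=F_1\circ F_2\circ\dots\circ F_{2S}$. It takes an equation of spin $S$ and type $+$ to one of spin $0$ and type $+$. Give the coefficient of $h^{2\ell}v^m$ in a coordinate of degree $d$ the {\em weight} $2\ell+m-d$. By homogeneity, each $F_j$ preserves the set of states whose coefficients of negative weight vanish. Let $\mathcal R$ be the graded ring of polynomials over $\bq$ in the remaining coefficients, regarded as functions on this set.

\begin{lemma}\label{le:harm}
For $P\in\mathcal R$ of weight $m$ there are $P_{\bf a}\in\mathcal R$ of weight $m-|{\bf a}|$, independent of $S$, such that
\[P\circ F\circ\iota^S=\sum_{|{\bf a}|\leq m}H_{\bf a}(2S)\,P_{\bf a}.\]
\end{lemma}
\begin{proof}
Put $\hat F_{2n}=\iota^{n-1}\circ F_{2n}\circ\iota^n$, and $\hat F_j=F_j$ for odd $j$. Since the odd steps commute with $\iota$, we have $F\circ\iota^S=\hat F_1\circ\dots\circ\hat F_{2S}$. By Lemma~\ref{le:steps}(iii), $\hat F_j$ acts on $\mathcal R$ by an operator
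\[1+\sum_{p\geq1}j^{-p}\partial_p(j),\]
where $\partial_p(j)$ lowers weight by $p$ and depends only on whether $j$ is odd, $j\equiv2$ or $j\equiv0$ modulo $4$. The indicator functions of these three cases are rational combinations of $1$, $(-1)^j$ and ${\rm Re}\,i^j$. Multiplying out the ordered product of the $2S$ operators gives the result.
\end{proof}

\subsection{\fbox{$S=0$} case}
For spin $0$ and type $+$ we have $W(v-\half)=(x,\xi)$ and $W(v+\half)=(y,-\eta)$. The equation becomes
\[W(v+\half)=\cm(v)W(v-\half),\qquad\cm=D\cb=\Lambda\Big(1+\sum_{m\geq1}\cm_mv^{-m}\Big).\]
It is homogeneous when the components of $W$ have degrees $0,1,1,2$. Let $\Xi$ be the part of $\cm_1$ that commutes with $\Lambda$. By (\ref{eq:B}) it is diagonal, and
\begin{equation}\label{eq:Xi}
\Xi_{33}=-(T_0+A_0)_{11}.
\end{equation}
Put $\theta(v)=\sum_{j\geq1}\big(\frac1{v+j}-\frac1j\big)$.

\begin{lemma}\label{le:N}
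There are matrices $\cn_\pm(v)$, meromorphic at each order with poles only where $\pm v$ is a negative integer, such that
\[\cn_+(v+1)\cm(v+1)=\Lambda\cn_+(v),\qquad\cm(v)\cn_-(v)=\cn_-(v+1)\Lambda.\]
At each order, as $|{\rm Im}\,v|\to\infty$ in a vertical strip,
\[\cn_\pm(v)=\exp\big(\pm\theta(\pm v)\Xi\big)+O(|v|^{-1/2}).\]
The Taylor coefficients of $\cn_+$ at $0$ are polynomials over $\bq$ in Euler sums and the coefficients of $\cm$, homogeneous in total weight. If $\cm$ is block upper triangular then so is $\cn_+$, and modulo $h^2$ it is block upper triangular with identity blocks on the diagonal.
\end{lemma}
\begin{proof}
Consider
\[\Lambda^N\cm(v+N)\cdots\cm(v+1)=\prod_{j=N}^{1}\Big(1+\sum_m\frac{\Lambda^{j-1}\cm_m\Lambda^{j-1}}{(v+j)^m}\Big).\]
Split each $\cm_m$ into the parts that commute and anticommute with $\Lambda$, and multiply out. The result is a sum of products of these parts, with coefficients
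\[\pm\zeta^N_\omega(v),\qquad\zeta^N_\omega(v)=\sum_{N\geq j_1>\dots>j_r\geq1}\ \prod_p\frac{\epsilon_p^{j_p}}{(v+j_p)^{m_p}},\]
indexed by words $\omega$ in the letters $(m,\epsilon)$, $\epsilon=\pm1$. Modulo $h^2$ the $\cm_m$ are strictly block upper triangular, so only finitely many words occur at each order.

A word is {\em convergent} if it does not begin with $(1,1)$. By the quasi-shuffle product \cite{Hof}, $\zeta_\omega^N$ is a polynomial in $\zeta^N_{(1,1)}$ whose coefficients are rational combinations of sums with convergent words, all terms having total weight $\sum m_p$. Define $\zeta_\omega(v)$ by putting $N=\infty$ in the convergent sums and replacing $\zeta^N_{(1,1)}$ by $\theta(v)$. Equivalently, $\zeta_\omega^N(v)$ is a polynomial in $\sum_{j\leq N}1/j$ up to $o(1)$, and $\zeta_\omega(v)$ is the constant term of this polynomial. Define $\cn_+$ by replacing each $\zeta_\omega^N$ by $\zeta_\omega$. The constant term is unchanged by $N\mapsto N+1$, which gives the difference equation. The coefficient of $v^m$ in $\zeta_\omega$ is a rational combination of Euler sums of weight $m+\sum m_p$, which gives homogeneity.

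For a non-empty convergent word, $|\zeta_\omega(v)|$ is bounded for large $|{\rm Im}\,v|$ by a multiple of $\sum_j\log^r(j+1)/|v+j|^2$. When the first letter is $(1,-1)$ this follows by partial summation. Hence these sums are $O(|v|^{-2/3})$, while $\theta(v)=O(\log|v|)$. The words containing a letter other than $(1,1)$ span an ideal for the quasi-shuffle product, and it contains the non-empty convergent words. Modulo this ideal, the word $(1,1)^r$ is the $r$th power of $(1,1)$ divided by $r!$. So up to $O(|v|^{-1/2})$ only these words contribute, and they give $\exp(\theta(v)\Xi)$.

The matrix $\cn_-$ is obtained in the same way from $\cm(v-1)\cdots\cm(v-N)\Lambda^N$.
\end{proof}

Put $\tau(v)=\cn_+(v)W(v+\half)$. Then $W$ is a tempered solution if and only if $\tau(v+1)=\Lambda\tau(v)$, the poles of $\tau$ are at integers, and $\tau$ has polynomial growth in vertical strips. An entire periodic function with this growth is constant, and an entire antiperiodic one is zero. Therefore $x,y\in\cl^2$ are the expansions of a tempered solution if and only if the series $\tau=\cn_+\cdot(y,-\eta)$ satisfies
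\begin{equation}\label{eq:per}
\tau_i(v)=b_i+\sum_{m\geq1}\tau_{i,-m}\sum_{j\in\bz}\frac{\Lambda_{ii}^j}{(v+j)^m},\qquad b_2=b_3=0,
\end{equation}
for some constants $b_1,b_4$. Here $\tau_{i,-m}$ is the coefficient of $v^{-m}$ in $\tau_i$, and the sums over $j$ are taken symmetrically. They are pure of degree $-m$.

\subsection{Proof of Theorem~\ref{th:baxter}}
Equation (\ref{eq:baxter}) is the equation of spin $S$ for the pair of type $+$ with $[T]_-=\sigma V$ and $t=\delta/2$. At first we drop the parity condition, and prescribe
\[[y]_-=f(v),\qquad[x]_-=\sigma f(-v).\]
Mark the image of the state under $F$ with a superscript $\circ$. By Lemma~\ref{le:steps}(ii) we must solve (\ref{eq:per}) for $\tau=\cn_+\cdot(y^\circ,-\eta^\circ)$. Suppose that this has been done through order $\ell-1$. The unknowns at order $\ell$ are the coefficient $\delta_\ell$ and the regular parts of $x$ and $y$.

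Modulo $h^2$, the odd steps are the identity and the even steps are
\[x'=-x+v(Jy-x)/n,\qquad y'=y+v(Jx-y)/n.\]
So at order $\ell$, the coefficient of $v^m$ in $(x^\circ,y^\circ)$ equals that in $(\sigma x,y)$ plus terms involving only lower powers of $v$, $\delta_\ell$ and known quantities. We may therefore take the regular parts of $x^\circ$ and $y^\circ$ as the unknowns.

For $\ell=0$ there are no poles and $\eta^\circ=v(y^\circ-Jx^\circ)$ has no constant term. So (\ref{eq:per}) holds exactly when $\tau=(b_1,0,0,0)$, that is, when $x^\circ=y^\circ=(b_1,0)$. The normalisation gives $b_1=1$. In particular, the tempered solutions at $h=0$ with no poles at $\pm\half$ form a line. It is spanned by the polynomial solution $(Q_S,0)$.

For $\ell\geq1$, the unknown $\delta_\ell$ enters through the derivative of $F$ at the order zero state, in the direction of scalar $t$. By Lemma~\ref{le:steps}(iv) it adds $\delta_\ell/2$ to $T^\circ$, and it does not affect $A^\circ$, the polar parts of $x^\circ$ and $y^\circ$, or the lower left block of $\cn_+$. Thus at order $\ell$,
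\begin{align*}
(\tau_3,\tau_4)&=-\eta^\circ+\text{known}=v(Jx^\circ-y^\circ)+(\delta_\ell/2,0)+\text{known},\\
(\tau_1,\tau_2)&=y^\circ+K(v)\eta^\circ+\delta_\ell K'(v)+\text{known},
\end{align*}
with $K$ and $K'$ regular and known. The polar parts of $x^\circ$ and $y^\circ$ are known, so the polar part of $\tau$ and the constant term of $\tau_4$ are known. Hence (\ref{eq:per}) prescribes all of $\tau$ apart from $b_1$. These conditions are met in exactly one way, as follows.
\begin{itemize}
\item The constant term of $\tau_3$ determines $\delta_\ell$.
\item The positive powers of $v$ in $\tau_3,\tau_4$ determine the regular part of $Jx^\circ-y^\circ$.
\item The normalisation determines the constant term of $y_1^\circ$, and so $b_1$.
\item The regular parts of $\tau_1,\tau_2$ determine that of $y^\circ$.
\end{itemize}
This proves existence, uniqueness and the assertion about orders.

The vector $\sigma q(-s)$ solves the same equation and has the same polar parts at $\pm\half$. If $q(s)-\sigma q(-s)$ were non-zero, its lowest order term would be a multiple of $(Q_S,0)$ with parity $-\sigma$. Since $Q_S(-s)=\sigma Q_S(s)$, we conclude that $q(s)=\sigma q(-s)$.

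It remains to prove purity. The initial state is $\iota^S(A,V,\delta/2,\sigma x,y)$. By Lemma~\ref{le:harm}, each coefficient of its image under $F$ is a polynomial in the coefficients of $A,V,\delta,\sigma x,y$ and in the sums $H_{\bf a}(2S)$. This polynomial does not depend on $S$ and is homogeneous in total weight. By Lemma~\ref{le:N}, the coefficients of $\tau$ and the equations (\ref{eq:per}) are of the same kind, with Euler sums allowed. We solved these equations, and then recovered $(\sigma x,y)$ from $(x^\circ,y^\circ)$, one unknown at a time. Each unknown appeared with a non-zero rational coefficient independent of $S$. By induction, each unknown of weight $m$ lies in $\hh_m$.\qed

\subsection{Quantisation of the spin}
The following argument is a perturbative version of the derivation of spin quantisation from the gluing conditions in \cite[Section 6]{BCFGT}.

\begin{prop}\label{pr:spin}
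Every weak solution has $\delta=\gamma$.
\end{prop}
\begin{proof}
For the equation of Lemma~\ref{le:reduce}, $A_{11}=(p_1+\half p_2)^{-1}=v-\gamma/2+O(v^{-1})$. Apply $F$. By Lemma~\ref{le:steps}(i) and (\ref{eq:Xi}), the resulting equation of spin $0$ has
\[\Xi_{33}=(\gamma-\delta)/2.\]
Let $\ca,X,Y$ refer to the original frame. Composing $g$, (\ref{eq:xy}) and the $U_j$, we can write the solution of spin $0$ as $W=U(s)Z$, where $U$ and $U^{-1}$ are polynomial at each order and $\cm(v)=U(v+\half)\ca(v)U(v-\half)^{-1}$.

By (Q2), $XY^T+YX^T$ is regular. So by (Q3), $\ca+2\rho YX^T\chi$ is regular, and
\begin{align*}
\Omega(v)&=\cn_+(v)U(v+\half)\big(\ca+2\rho YX^T\chi\big)U(v-\half)^{-1}\cn_-(v)\\
&=\cn_+\cm\cn_-+2\rho\,\tau\tau',\qquad\text{where }\tau'=X^T\chi U(v-\half)^{-1}\cn_-,
\end{align*}
is holomorphic for $|{\rm Re}\,v|<1$. From $Y^T\chi\ca=X^T\chi$ we get $\tau'(v+1)=\tau'(v)\Lambda$, and hence $\Omega(v+1)=\Lambda\Omega(v)\Lambda$. Thus $\Omega_{33}$ is entire and periodic with polynomial growth, so it is constant.

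Let ${\rm Im}\,v\to\pm\infty$. By (\ref{eq:per}), $\tau_3$ is a combination of derivatives of $1/\sin\pi v$ and decays exponentially. Also $\theta(v)-\theta(-v)=\pi\cot\pi v-1/v\to\mp i\pi$. By Lemma~\ref{le:N},
\[\Omega_{33}\to-\exp(\mp i\pi\Xi_{33}).\]
The two limits agree and $\Xi_{33}\in h^2\bc[[h^2]]$, so $\Xi_{33}=0$.
\end{proof}

\section{Examples}\label{sec:ex}

We run the recursion through its first steps and compare the results with the literature. The proofs above do not depend on these calculations.

\subsection{\fbox{$\ell=1$} Two loops}
Equation (\ref{eq:two}) gives
\[\gamma_1(S)=4B=4(H_1+H_{-1}-2H_i)(2S),\]
as in \cite{LO1}. Modulo $h^4$, Proposition~\ref{pr:local} gives
\[A=vJ+h^2\begin{pmatrix}v^{-1}-2B&0\\1&-v^{-1}-2B\end{pmatrix},\quad
V=\frac{h^2}{v}\begin{pmatrix}1&-4B\\0&1\end{pmatrix},\quad f=\frac{h^2}{v}\begin{pmatrix}2B\\1\end{pmatrix}.\]
The odd steps are trivial at order zero, so $\gamma_1$ involves only ordinary harmonic sums in $S$. At the next order $A_0\off\neq0$ and they begin to act. They are the source of the primes between $S$ and $2S$ which were observed in the four-loop denominators in \cite{LO1}.

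\subsection{\fbox{$S=1$} Four loops}
Here $Q_1=2s$ and $B=2$. Modulo $h^4$, and up to a normalisation that does not affect $\gamma$, the solution of (\ref{eq:baxter}) is
\[q_1=2s\Big(1-4h^2\big(\theta(s-\half)+\theta(-s-\half)\big)\Big),\qquad q_2=-\frac{2\pi h^2s}{\cos\pi s},\qquad\delta=8h^2.\]
The value of $\delta$ agrees with Proposition~\ref{pr:spin}. The first coefficients (\ref{eq:zexp}) of $[12]$ are $c_1=1+(4+2\zeta(2))h^2+O(h^4)$ and $c_3=4+O(h^2)$. The first coefficient of $(\phi_1^2-\tilde\phi_1^2)/R\tilde R$ is $-8-32h^2+O(h^4)$. By (\ref{eq:ratios}),
\[\gamma=\frac{8h^2+32h^4}{1+(4+2\zeta(2))h^2}+O(h^6)=8h^2-16\zeta(2)h^4+O(h^6).\]
This is the known four-loop value, including its wrapping correction \cite{ABCT,GKV}.

\end{document}
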